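\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Z}{\mathbb{Z}}

\title[Convolution sums with a moving shift]{Convolution Sums of Cusp Form Coefficients with a Moving Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a power-saving bound for $\sum_{n\le N}\lambda_f(n)\lambda_g(n+\lfloor n^\theta\rfloor)$ for every $0<\theta<1$, where $\lambda_f$ and $\lambda_g$ are normalized coefficients of holomorphic cusp forms. The classical bound for a fixed shift gives such a saving for $\theta<1/3$, and its conjectured improvement would give $\theta<1/2$. We deduce that, for non-CM newforms, the summand takes each sign at least $N^{1-o(1)}$ times.
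\end{abstract}

\maketitle

\section{Introduction}

Write a holomorphic cusp form of weight $k$ as $f(z)=\sum\lambda_f(n)n^{(k-1)/2}e(nz)$, where $e(z)=e^{2\pi iz}$. The shifted convolution sums
\begin{equation}\label{eq:fixed}
  \sum_{n\le N}\lambda_f(n)\lambda_g(n+h)
\end{equation}
arise in the study of moments of $L$-functions, and since Selberg~\cite{Sel} they have been estimated by spectral methods. For $f=g$ of level one, the work of Good~\cite{Good} and Jutila~\cite{Jut96} bounds \eqref{eq:fixed} by $O(N^{2/3+\epsilon})$, uniformly for $1\le h\le N^{2/3}$. The expected bound for $h\le N^{1/2-\epsilon}$ is $O(N^{1/2+\epsilon})$; see~\cite{NPR}.

More can be said when $h$ is averaged independently of $n$. Petrow~\cite{Pet} found asymptotics for such averages, and Lin~\cite{Lin} obtained cancellation in them with a third coefficient inserted. In another direction, Holowinsky~\cite{Hol} bounded shifted sums with absolute values on each term by a sieve, which saves a power of $\log N$.

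In this paper the shift is tied to the variable of summation. We study
\begin{equation}\label{eq:moving}
  \sum_{n\le N}\lambda_f(n)\lambda_g(n+\lfloor n^\theta\rfloor),\qquad 0<\theta<1.
\end{equation}
About $N^\theta$ shifts occur, each on its own interval of length about $N^{1-\theta}$. The pairs $(n,h)$ thus have density $N^{-\theta}$ in the rectangle containing them, and bounds for averages over that rectangle do not apply. Treating the shifts one at a time bounds \eqref{eq:moving} by
\[
  \begin{cases}
    N^{\frac23+\theta+\epsilon} & \text{from the bound of Good and Jutila},\\
    N^{\frac12+\theta+\epsilon} & \text{from the conjectured bound for \eqref{eq:fixed}}.
  \end{cases}
\]
These are nontrivial for $\theta<1/3$ and $\theta<1/2$ respectively. We know of no power saving for \eqref{eq:moving} in the literature other than what follows in this way from bounds for \eqref{eq:fixed}.

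Our first theorem gives a power saving in the whole range.

\begin{theorem}\label{thm:floor}
Let $f$ and $g$ be holomorphic cusp forms of positive integral weights on $\Gamma_1(q)$. Let $\xi>0$ and $0<\theta<1$. There is $\delta_\theta>0$, depending only on $\theta$, such that
\[
  \sum_{n\le N}\lambda_f(n)\lambda_g(n+\lfloor \xi n^\theta\rfloor)\ll_{f,g,\xi,\theta} N^{1-\delta_\theta}.
\]
\end{theorem}

This is the case $I=(-1,0]$ of a statement about lattice points near a curve.

\begin{theorem}\label{thm:curve}
With the same notation, for every bounded interval $I$,
\[
  \sum_{\substack{n\le N,\ m\ge1\\ m-n-\xi n^\theta\in I}}\lambda_f(n)\lambda_g(m)\ll_{f,g,\xi,\theta,I} N^{1-\delta_\theta}.
\]
\end{theorem}

A saving of a power of $N$ is enough to detect signs.

\begin{corollary}\label{cor:signs}
Let $f$ and $g$ be non-CM newforms of even weights and trivial characters. For every $\epsilon>0$ and all large $N$, the product $\lambda_f(n)\lambda_g(n+\lfloor\xi n^\theta\rfloor)$ takes each sign for at least $N^{1-\epsilon}$ integers $n\le N$.
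\end{corollary}

\begin{remark}
The exponent $\delta_\theta$ is effective but very small, and we do not compute it. The proof needs the curve to be close to the diagonal. It says nothing about $\sum\lambda_f(n)\lambda_g(\lfloor n^c\rfloor)$ with $c>1$.
\end{remark}

\section*{The Example of the Theta Function}

The exponent $\theta=1/2$ is special. The weight $1/2$ form $\sum_{r\in\Z}e(r^2z)$ has normalized coefficients $2n^{1/4}$ on the positive squares, and these are bounded in mean square. Since $(r+1)^2-r^2-2\sqrt{r^2}=1$, the sum in Theorem~\ref{thm:curve} for this form has order $N$ when $\theta=1/2$, $\xi=2$ and $I=[\frac12,\frac32]$. So modularity and mean square bounds alone do not force cancellation at this exponent. We treat it separately in Section~\ref{sec:half}, where Deligne's bound excludes such behavior.

\section{Methodology and Notation}

Put $\psi(x)=\xi x^\theta$. After a dyadic decomposition, and after replacing $f(z)$ by $\overline{f(-\bar z)}$, it suffices to bound
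\[
  S=\sum_{N<n\le 2N}\sum_m\overline{\lambda_f(n)}\lambda_g(m)\mathbf 1_I(m-n-\psi(n)).
\]
In Section~\ref{sec:expansion} we write $S$ as an inner product $\langle TF_g,F_f\rangle$. Here $F_f$ and $F_g$ are short exponential sums, viewed as functions of position and frequency, and $T$ is composition with an area-preserving map close to the identity, times a phase. These functions are almost invariant under $\SL(2,\Z)$. In Section~\ref{sec:folding} we use this to replace $T$ by an average of many of its conjugates. In Section~\ref{sec:bounds} we expand a high power of this average. The maps that occur are so varied that on squares of some size many of them nearly agree while their phases do not, and this gives cancellation.

Several ingredients have precedents. Our short sums are twisted horocycle integrals, as studied in~\cite{Ven,FFT}. Their almost invariance is a form of Wilton's approximate functional equation~\cite{Wil}; see also~\cite{EH}. We bound their fourth moment by Jutila's transformation method~\cite{Jut87}, and related fourth moments appear in~\cite{EHV,BJN}. The choice of scale by pigeonholing is in the spirit of entropy arguments such as~\cite{Hoc}.

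We fix the parameters
\begin{gather*}
  \nu=\tfrac1{100}\min(\theta,1-\theta),\qquad B=N^\nu,\qquad K=N/B^2,\\
  L=N^{1/2-10\nu},\qquad H=N/L,\qquad \eta=N^{-\delta}.
\end{gather*}
The constant $\delta>0$ is chosen last and is sufficiently small in terms of $\theta$, and $N$ is large. Implied constants may depend on $f,g,\xi,\theta,I,\delta,\epsilon$, and $\epsilon$ may change from line to line. We write $Y\lessapprox Z$ or $Y=\Ot(Z)$ if $Y\ll\eta^{-C}Z$ with $C$ depending only on $\theta$, and not on $\delta$. This notation absorbs factors $N^\epsilon$. We put $\widehat\chi(y)=\int\chi(t)e(-ty)\,dt$, and the entries of a matrix $\gamma$ are always $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.

Let $\mathcal F$ be the finite set of forms $f|\gamma$ and $g|\gamma$ with $\gamma\in\SL(2,\Z)$. Their Fourier expansions run over $n\in q^{-1}\mathbb N$. We use the following standard results.

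\begin{enumerate}
\item[(A)] (Deligne, and Deligne--Serre in weight one~\cite{Del,DS}.) For $\varphi\in\mathcal F$ we have $\lambda_\varphi(n)\ll n^\epsilon$.

\item[(B)] (Voronoi summation; see~\cite[Appendix A]{KMV}.) If $g$ has weight $k$, $\gamma\in\SL(2,\Z)$ has $c\ge1$, and $\phi\in C_c^\infty(0,\infty)$, then
\begin{multline*}
 \qquad\sum_n\lambda_g(n)e\Big(\frac{an}c\Big)\phi(n)\\
 =\frac{2\pi i^k}{c}\sum_m\lambda_{g|\gamma}(m)e\Big(-\frac{dm}c\Big)\int_0^\infty\phi(x)J_{k-1}\Big(\frac{4\pi\sqrt{mx}}c\Big)dx.
\end{multline*}

\item[(C)] (The large sieve~\cite[Theorem 7.7]{IK}.) If the points $y_i$ are $Y^{-1}$-spaced modulo one, then $\sum_i|\sum_{|m|\le M}a_me(my_i)|^2\ll(Y+M)\sum|a_m|^2$.

\item[(D)] (A consequence of Weil's bound; see~\cite{Shp}.) For $0<\tau\le1$, the congruence $ad\equiv1\pmod c$ has $O(\tau^2|c|+|c|^{1/2+\epsilon})$ solutions with $a$ and $d$ in given intervals of length $\tau|c|$.

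\item[(E)] (Van der Corput's lemma~\cite[Proposition 2.1]{SW}.) If a real polynomial $P$ in one or two variables has degree at most $D$ and a non-constant coefficient of size at least $\Lambda$, then the integral of $e(P)$ over the unit interval or square centered at $0$ is $O_D(\Lambda^{-1/D})$.
\end{enumerate}

\section{Expansion in Short Exponential Sums}\label{sec:expansion}

Fix a real even $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=e^{4\pi}$. For $\varphi\in\mathcal F$ of weight $k$, put $V(y)=y^{(k-1)/2}e^{-2\pi y}$ and
\[
  F_\varphi(X,\alpha)=\sum_nc_n(X)e(n\alpha),\quad
  c_n(X)=\sqrt{\frac LX}\,\lambda_\varphi(n)V\Big(\frac nX\Big)\widehat\chi\Big(L-\frac{Ln}X\Big).
\]
Equivalently,
\begin{equation}\label{eq:horocycle}
  F_\varphi(X,\alpha)=L^{1/2}X^{-k/2}\int\chi(t)e(-Lt)\,\varphi\Big(\alpha+\frac{Lt+i}X\Big)dt.
\end{equation}
We always have $N^{1-3\nu}\le X\le3N$. By (A),
\begin{equation}\label{eq:cn}
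  c_n(X)\ll_j N^\epsilon(L/X)^{1/2}(1+L|n-X|/X)^{-j},
\end{equation}
and $(X/L)c_n'(X)$ satisfies the same bound. Parseval's identity gives
\begin{equation}\label{eq:L2}
  \int_{\alpha_0}^{\alpha_0+1}|F_\varphi(X,\alpha)|^2d\alpha\ll N^\epsilon.
\end{equation}
This remains true, uniformly, if $\chi$ is replaced by members of a bounded family of smooth functions with the same support.

We also use the coordinates $p=(u,v)$, $v>0$, defined by
\[
  X=Kv^2,\qquad \alpha=u/v.
\]
Write $[p,p']=vu'-uv'$. Then $dX\,d\alpha=2K\,du\,dv$ and
\[
  \vartheta:=X\,d\alpha=K[p,dp].
\]
The group $\SL(2,\Z)$ acts linearly on $p$ and preserves $\vartheta$. We set
\[
  \mathcal B=\{(u,v):|u|\le2,\ \eta^{43}\le v\le2\}.
\]

\subsection{Continuity and invariance}

\begin{lemma}\label{lem:cont}
If $p,p'\in\mathcal B$ and $|p-p'|\le N^{-9/10}$, then
\[
  |F_\varphi(p')-e(K[p,p'])F_\varphi(p)|\le N^{-1/20}.
\]
\end{lemma}

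\begin{proof}
Both $|X'-X|/X$ and $|\alpha'-\alpha|$ are $\Ot(|p-p'|)$. Since $L\le H$, the bounds for $c_n$ and $c_n'$ give
\[
  F_\varphi(p')=e(X(\alpha'-\alpha))F_\varphi(p)+\Ot(H^{3/2}|p-p'|).
\]
Also $X(\alpha'-\alpha)=K[p,p']v/v'=K[p,p']+\Ot(K|p-p'|^2)$ and $F_\varphi\lessapprox H^{1/2}$. The lemma follows because $H\le N^{11/20}$.
\end{proof}

\begin{lemma}\label{lem:inv}
There is a function $\mathcal D\ge0$ with
$\int_{\alpha_0}^{\alpha_0+1}\mathcal D(X,\alpha)^2d\alpha\ll N^{-30\nu}$
and the following property. If $\gamma\in\SL(2,\Z)$, $p=(u,v)$ and $\gamma p=(u',v')$ satisfy $v,v'>0$ and $|c|\le N^\nu vv'$, then for all $\varphi\in\mathcal F$,
\[
  |F_{\varphi|\gamma}(p)-F_\varphi(\gamma p)|\le\mathcal D(\gamma p).
\]
\end{lemma}

\begin{proof}
The point $\gamma p$ has coordinates $X'=X(c\alpha+d)^2$ and $\alpha'=\gamma\alpha$. Put $x=c/(Kvv')$, so that $|x|L^2\le N^{-17\nu}$. For $\zeta=Lt+i$ we have
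\[
  X^{-k/2}(\varphi|\gamma)\Big(\alpha+\frac\zeta X\Big)
  =(1+x\zeta)^{-k}X'^{-k/2}\varphi\Big(\alpha'+\frac1{X'}\frac{\zeta}{1+x\zeta}\Big).
\]
For $|t|\le1$ we have $\zeta/(1+x\zeta)=Lt'+i+O(|x|L)$ with $t'=t-xLt^2$, and $Lt=Lt'+xL^2t'^2+O(|x|L)$. The functions $(\operatorname{Im}z)^{k/2}\varphi(z)$ and $(\operatorname{Im}z)^{k/2+1}\varphi'(z)$ are bounded. Changing variables from $t$ to $t'$ in \eqref{eq:horocycle} therefore gives
\[
  F_{\varphi|\gamma}(p)=F_\varphi[\chi(t)e(-xL^2t^2)](\gamma p)+O(|x|L^{3/2}),
\]
where the bracket shows the function used in place of $\chi$. So we may take for $\mathcal D$ a constant multiple of
\[
  N^{-17\nu}+\sum_{\varphi\in\mathcal F}\int_{|y|\le N^{-17\nu}}\big|F_\varphi[t^2\chi(t)e(-yt^2)]\big|\,dy.
\]
Its mean square is bounded by \eqref{eq:L2} and Minkowski's inequality.
\end{proof}

\subsection{Large values}

\begin{lemma}\label{lem:large}
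For $1\le U\le N^\nu$,
\[
  \int_N^{3N}\!\!\int_0^1|F_g|^2\,\mathbf 1_{|F_g|>U}\,d\alpha\,dX\ll N^{1+\epsilon}U^{-1/3}.
\]
\end{lemma}

\begin{proof}
Up to a negligible error, $F_g(X,\alpha)=H^{-1/2}\sum\lambda_g(n)\phi_X(n)e(n\alpha)$, where $\phi_X$ is supported in $|x-X|\le HN^\epsilon$ and $\phi_X^{(j)}\ll H^{-j}$.

We first show that for every $\alpha$,
\begin{equation}\label{eq:wilton}
  \int_N^{3N}|F_g(X,\alpha)|^2dX\ll N^{1+\epsilon}.
\end{equation}
The function $G(t)=\sum\lambda_g(n)V(n/N)e(n(\alpha+t))$ equals $N^{(1-k)/2}g(\alpha+t+i/N)$, so it is $O(N^{1/2})$. Let $G^*$ be the Fourier transform of its restriction to $|t|\le N^\epsilon/H$. Then $\|G^*\|_2^2\ll N^{1+\epsilon}/H$. The Fourier transform of $\phi_X(x)/V(x/N)$ is negligible outside that range of $t$. Hence, up to a negligible error,
\[
  F_g(X,\alpha)=H^{-1/2}\int\frac{\phi_X(x)}{V(x/N)}G^*(x)\,dx.
\]
Cauchy--Schwarz and integration in $X$ give \eqref{eq:wilton}.

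Now put $R=H^{1/2}$ and $Z=U^{1/3}$. Write $\alpha=a/c+\beta$ with $(a,c)=1$, $c\le R$ and $|\beta|\le1/(cR)$. The $\alpha$ with $c\le R/Z$ have measure $O(1/Z)$, so by \eqref{eq:wilton} they contribute $O(N^{1+\epsilon}/Z)$. Let $\mathfrak m$ be the set of remaining $\alpha$. On $\mathfrak m$ apply (B) to $\phi_X(x)e(\beta x)$, with $0\le d<c$. The $j$th derivative of this function is $O((cR)^{-j})$, so integration by parts shows that the terms $m>LN^\epsilon$ are negligible. In the other terms we replace $J_{k-1}(y)$ by its leading asymptotic, with error $O(y^{-3/2})$. This gives
\[
  F_g(X,\alpha)\ll1+\frac{Z^{1/2}}H\sum_{\varphi\in\mathcal F,\ \pm}\int_{|x-X|\le HN^\epsilon}\Big|P_\varphi\Big(-\frac dc,\pm\frac{2\sqrt x}c\Big)\Big|dx,
\]
where
\[
  P_\varphi(t,y)=L^{-1/4}\sum_{m\le LN^\epsilon}\lambda_\varphi(m)m^{-1/4}e(mt+y\sqrt m).
\]
Take fourth powers and integrate over $X$ and over the arcs of $\mathfrak m$, which have length $O(Z/H)$. Substitute $y=\pm2\sqrt x/c$, so that $|y|\le4ZL^{1/2}$ and $|dx/dy|\ll NL^{-1/2}$. Then apply (C) to $P_\varphi^2$ at the $H^{-1}$-spaced points $d/c$. We obtain
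\[
  \int_N^{3N}\!\!\int_{\mathfrak m}|F_g|^4\ll N+\frac{N^{1+\epsilon}Z^3}{L^{1/2}}\sum_\varphi\int_{|y|\le4ZL^{1/2}}\int_0^q|P_\varphi(t,y)|^4dt\,dy.
\]
Split $P_\varphi$ into dyadic ranges $m\asymp M$. On a $y$-interval of length $L^{1/2}$, the mean fourth power of one piece is at most $N^\epsilon(LM)^{-1}$ times the number of solutions of
\[
  m_1+m_2=m_3+m_4,\qquad |\sqrt{m_1}+\sqrt{m_2}-\sqrt{m_3}-\sqrt{m_4}|\le L^{-1/2}.
\]
These conditions imply $|m_1-m_3||m_1-m_4|\ll M^{3/2}L^{-1/2}\ll MN^\epsilon$, so there are $O(M^2N^\epsilon)$ solutions. Thus $\iint_{\mathfrak m}|F_g|^4\ll N^{1+\epsilon}Z^4$, and $\mathfrak m$ contributes $O(N^{1+\epsilon}Z^4U^{-2})$ to the lemma.
\end{proof}

\subsection{The expansion}

Define
\[
  \kappa(X,\alpha)=\Big(X+\psi(X),\frac{\alpha}{1+\psi'(X)}\Big),\qquad
  \sigma(X,\alpha)=-\alpha\,\frac{\psi(X)-X\psi'(X)}{1+\psi'(X)},
\]
and put $T\Phi=e(\sigma)\,\Phi\circ\kappa$. The map $\kappa$ is injective and preserves area. Differentiation shows that
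\begin{equation}\label{eq:contact}
  d\sigma=\vartheta-\kappa^*\vartheta.
\end{equation}
Let $W$ be a smooth function with $W^{(j)}\ll\eta^{-j}$ for $j\ge0$ that equals $\mathbf 1_I$ except within $\eta$ of the endpoints of $I$. Put
\[
  \Omega(X,\alpha)=\frac1{1+\psi'(X)}\widehat W\Big(\frac\alpha{1+\psi'(X)}\Big),\qquad
  \mathcal R=[N,2N]\times[-\eta^{-2},\eta^{-2}].
\]

\begin{lemma}\label{lem:expansion}
We have
\[
  S=\iint_{\mathcal R}\Omega\,\overline{F_f}\;TF_g\,d\alpha\,dX+O(\eta N^{1+\epsilon}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:L2} and the bound $\widehat W(\alpha)\ll(\eta|\alpha|)^{-3}$, we may extend the $\alpha$-integral to $\mathbb R$. Put $X'=X+\psi(X)$. By Fourier inversion the double integral is then
\[
  \int_N^{2N}\sum_{n,m}\overline{c_n(X)}c_m(X')\,W\big(m-n-\psi(X)-\psi'(X)(n-X)\big)dX,
\]
with $c_n$ formed from $f$ and $c_m$ from $g$. We may assume $|n-X|\le HN^\epsilon$. For each $n$ there are $O(1)$ values of $m$, and they satisfy $m-X'=n-X+O(1+N^{\theta-1+\epsilon}H)$. Hence
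\[
  \overline{c_n(X)}c_m(X')=\frac LX\Big(e^{-4\pi}\,\overline{\lambda_f(n)}\lambda_g(m)\,\widehat\chi\Big(L-\frac{Ln}X\Big)^2+O(N^{-50\nu})\Big).
\]
The argument of $W$ differs from $m-n-\psi(n)$ by $O(N^{\theta-2+\epsilon}H^2)$, which is $O(N^{-50\nu})$. Moreover,
\[
  e^{-4\pi}\int_N^{2N}\frac LX\widehat\chi\Big(L-\frac{Ln}X\Big)^2dX=\mathbf 1_{(N,2N]}(n)+O(N^{-50\nu})
\]
apart from $O(HN^\epsilon)$ values of $n$, for which the left side is bounded. We therefore recover $S$ with $W$ in place of $\mathbf 1_I$, up to $\Ot(N^{1-50\nu})$. Finally, $W$ and $\mathbf 1_I$ differ on $O(\eta N+N^\theta)$ terms, because $\psi'\asymp N^{\theta-1}$.
\end{proof}

\section{The conjugates $T_\gamma$}\label{sec:folding}

Set $U=\eta^{-18}$ and $z^\flat=z\min(1,U/|z|)$. This truncation is $1$-Lipschitz and commutes with rotations, so Lemmas~\ref{lem:cont} and~\ref{lem:inv} also hold for $F_\varphi^\flat$. By Lemma~\ref{lem:large}, \eqref{eq:L2} and Cauchy--Schwarz,
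\begin{equation}\label{eq:trunc}
  \iint_{\mathcal R}|F_f|\,|T(F_g-F_g^\flat)|\,d\alpha\,dX\ll\eta N^{1+\epsilon}.
\end{equation}
Since $|F_g^\flat|\le U$, it follows that deleting any set of measure $O(\eta^{40}N)$ from $\mathcal R$ changes the integral in Lemma~\ref{lem:expansion} by $O(\eta N^{1+\epsilon})$.

Dissect the $\alpha$-line into Farey arcs of order $\lfloor B\rfloor$. On the arc about $a/c$ we have $|a-c\alpha|\le1/B$. Delete the arcs with $|c|\le\eta^{42}B$ or $|a/c|\le\eta^{42}$, and delete the points with $|a-c\alpha|\le\eta^{42}/B$. The deleted part of $\mathcal R$ has measure $O(\eta^{40}N)$.

At a remaining point $P$, choose the sign of $(a,c)$ so that $a-c\alpha>0$. The $v$-coordinate of $P$ lies in $[B,\sqrt2B]$. So there is a unique $\gamma\in\SL(2,\Z)$ with first column $(a,c)$ such that $\gamma^{-1}P=(u,v)$ satisfies
\[
  0\le u<v,\qquad \eta^{42}\le v\le\sqrt2.
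\]
Solving $P=(au+bv,cu+dv)$ for $b$ and $d$ shows that $\gamma$ lies in
\[
  \Gamma_B=\{\gamma\in\SL(2,\Z):|a|,|c|\ge\eta^{100}B,\ |a|,|b|,|c|,|d|\le\eta^{-100}B\}.
\]
Note that $B^2\ll|\Gamma_B|\lessapprox B^2$.

For each $\gamma$, the points $\gamma^{-1}P$ obtained in this way form a convex polygon of bounded size. Let $\rho\in(0,\nu/2]$ be a constant depending only on $\theta$, to be fixed in Section~\ref{sec:bounds}. Tile the plane by squares $Q$ of side $r\asymp N^{-\rho}$, where $r$ is a power of $2$. Let $\mathcal G_Q$ be the set of $\gamma$ whose polygon contains $Q$. The sets $\gamma Q$ with $\gamma\in\mathcal G_Q$ are disjoint. They cover what remains of $\mathcal R$ except for measure $O(K|\Gamma_B|r)$, and this is $O(\eta^{40}N)$.

Define
\[
  \kappa_\gamma=\gamma^{-1}\circ\kappa\circ\gamma,\qquad \sigma_\gamma=\sigma\circ\gamma,\qquad T_\gamma\Phi=e(\sigma_\gamma)\,\Phi\circ\kappa_\gamma.
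\]
The pair $(\kappa_\gamma,\sigma_\gamma)$ again satisfies \eqref{eq:contact}. With $z=\psi(X)/X$ we have
\[
  \kappa(u,v)=(1+z)^{1/2}\Big(\frac u{1+\theta z},v\Big).
\]
Put $\ell=\ell_\gamma(p)=(cu+dv)/B$. For $\gamma\in\mathcal G_Q$ this lies in $[1,\sqrt2]$ on $Q$. Expanding in $z$ gives
\begin{equation}\label{eq:kappa}
  \kappa_\gamma(p)=p+\xi N^{\theta-1}\ell^{2\theta-2}\Big((\tfrac12-\theta)p+\theta B\ell\,(-b,a)\Big)+\Ot(B^2N^{2\theta-2}).
\end{equation}
Both $\kappa_\gamma$ and $\sigma_\gamma$ are holomorphic on the complex polydisc of radius $\eta^{101}$ about the center of $Q$. On that polydisc \eqref{eq:kappa} holds and $\sigma_\gamma\ll N$. In particular $\kappa_\gamma$ moves points by $\Ot(\Delta)$, where
\[
  \Delta=B^2N^{\theta-1}\le N^{-98\nu}.
\]

\begin{proposition}\label{prop:fold}
There are $\varphi\in\mathcal F$ and numbers $|\omega_{Q,\gamma}|\le1$ with the following property. Put $\Phi=F_\varphi^\flat$ if $\theta\ne1/2$ and $\Phi=F_\varphi$ if $\theta=1/2$, and let
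\[
  \mathcal A_Q=\frac1{|\Gamma_B|}\sum_{\gamma\in\mathcal G_Q}\omega_{Q,\gamma}T_\gamma,\qquad
  \mathcal E=\sum_Q\int_Q|\mathcal A_Q\Phi|^2\,du\,dv.
\]
Then $S=O(\eta N^{1+\epsilon})+\Ot(N\mathcal E^{1/2})$.
\end{proposition}

\begin{proof}
In Lemma~\ref{lem:expansion}, restrict the integral to the sets $\gamma Q$. If $\theta\ne1/2$, also replace $F_g$ by $F_g^\flat$ using \eqref{eq:trunc}. On $\gamma Q$ we have $\Omega=\widehat W(a/c)+\Ot(1/B)$, and this error costs $\Ot(N/B)$.

For $p\in Q$, use Lemma~\ref{lem:inv} to replace $F_f(\gamma p)$ by $F_{f|\gamma}(p)$ and $F_g(\kappa\gamma p)=F_g(\gamma\kappa_\gamma p)$ by $F_{g|\gamma}(\kappa_\gamma p)$, and likewise for the truncations. The sets $\gamma Q$ are disjoint and $\kappa$ preserves area, so this costs $\Ot(N^{1-15\nu})$.

Finally, split the sum according to the pair $(f|\gamma,g|\gamma)$ and apply Cauchy--Schwarz in $p$. We have $\int_{\mathcal B}|F_{f|\gamma}|^2du\,dv\lessapprox1$ by \eqref{eq:L2}. Also $\widehat W\ll1$ and $K|\Gamma_B|\lessapprox N$.
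\end{proof}

We record how nearby operators compare. Suppose that $(\kappa_1,\sigma_1)$ and $(\kappa_2,\sigma_2)$ satisfy \eqref{eq:contact}, with associated operators $T_1$ and $T_2$. Put
\[
  y=\kappa_2-\kappa_1,\qquad \phi=\sigma_2-\sigma_1+K[\kappa_1,\kappa_2].
\]
Since $\kappa_i^*\vartheta=K[\kappa_i,d\kappa_i]$, we find
\begin{equation}\label{eq:dphi}
  d\phi=-2K[y,d\kappa_1]-K[y,dy].
\end{equation}
At points where $\kappa_1,\kappa_2\in\mathcal B$ and $|y|\le N^{-9/10}$, Lemma~\ref{lem:cont} gives
\begin{equation}\label{eq:compare}
  T_2\Phi=e(\phi)\,T_1\Phi+O(N^{-1/20}).
\end{equation}

\section{Bounds on the Convolution Sums}\label{sec:bounds}

It remains to prove the following estimate.

\begin{proposition}\label{prop:main}
For a suitable $\rho$ we have $\mathcal E\lessapprox N^{-\delta_1}$, where $\delta_1>0$ depends only on $\theta$.
\end{proposition}

Until Section~\ref{sec:half} we assume $\theta\ne1/2$, so that $|\Phi|\le U\lessapprox1$. We fix a square $Q_0$ with $\mathcal G=\mathcal G_{Q_0}$ nonempty, and let $p_0=(u_0,v_0)$ be its center.

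\subsection{Long words}

Let $s$ be a positive integer depending only on $\theta$. For a word $w=(\gamma_1,\dots,\gamma_{2s})\in\mathcal G^{2s}$, put
\[
  T_w=T_{\gamma_1}^{-1}T_{\gamma_2}\cdots T_{\gamma_{2s-1}}^{-1}T_{\gamma_{2s}}.
\]
Then $T_w\Phi=e(\sigma_w)\Phi\circ\kappa_w$, and $(\kappa_w,\sigma_w)$ satisfies \eqref{eq:contact}, since that relation is preserved by products and inverses. By \eqref{eq:kappa}, Cauchy's estimates and the contraction principle, $\kappa_w$ and $\sigma_w$ are holomorphic on the polydisc $\mathcal P$ of radius $\eta^{102}$ about $p_0$. There $\sigma_w\ll N$ and
\begin{equation}\label{eq:word}
  \kappa_w(p)=p+\xi\theta\Delta\sum_{i=1}^{2s}(-1)^i\ell_{\gamma_i}(p)^{2\theta-1}\frac{(-b_i,a_i)}B+\Ot(\Delta B^{-2}).
\end{equation}
Let $\mu$ be the measure giving each word mass $|\Gamma_B|^{-2s}$. Its total mass is at most $1$.

\begin{lemma}\label{lem:key}
There are $s$, $\rho$ and $\delta_2>0$, depending only on $\theta$, such that for all $|\omega_w|\le1$,
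\[
  \frac1{|Q_0|}\int_{Q_0}\Big|\sum_w\mu(w)\omega_wT_w\Phi\Big|\lessapprox N^{-\delta_2}.
\]
\end{lemma}

This implies Proposition~\ref{prop:main} for $\theta\ne1/2$. Indeed, let $\mathcal A=\mathbf 1_{Q_0}\mathcal A_{Q_0}\mathbf 1_{Q_0}$ act on $L^2(Q_0)$ with normalized measure. The spectral theorem and H\"older's inequality give
\[
  \|\mathcal A\Phi\|^{2s}\le\|\Phi\|^{2s-2}\langle(\mathcal A^*\mathcal A)^s\Phi,\Phi\rangle.
\]
Since $\kappa_\gamma$ preserves area, the adjoint of $\mathbf 1_{Q_0}T_\gamma\mathbf 1_{Q_0}$ is $\mathbf 1_{Q_0}T_\gamma^{-1}\mathbf 1_{Q_0}$. The cutoffs only affect points within $\Ot(\Delta)$ of the boundary of $Q_0$. As $\Phi$ is bounded, they can be removed on both sides at a cost $\Ot(\Delta/r)$. Lemma~\ref{lem:key} then bounds the right side.

We now choose the constants. Put
\[
  \zeta_+=N^{-1+8\nu},\qquad\zeta_-=N^{-1+6\nu}.
\]
For a square $Q\subset Q_0$, let $\dist_Q(w,w')$ be the supremum of $|\kappa_w-\kappa_{w'}|$ over the complex polydisc with the same center as $Q$ and radius equal to its side. Write
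\[
  \mu_Q^\pm(w)=\mu\{w':\dist_Q(w,w')\le\zeta_\pm\}.
\]
Suppose that $Q$ has side $\asymp N^{-\nu}$. On its polydisc, each $\kappa_w$ is within $O(1/N)$ of its Taylor polynomial of degree $\lceil2/\nu\rceil$. After rescaling to the unit polydisc the coefficients are $O(1)$, and we round them to multiples of $1/N$. This shows that
\begin{equation}\label{eq:cover}
  \text{the words are covered by $N^{C_1}$ sets of $\dist_Q$-diameter at most $\zeta_+$},
\end{equation}
where $C_1$ depends only on $\nu$, and in particular not on $s$. Set
\[
  J=\lceil5(C_1+3)/\nu\rceil,\qquad s=J^2.
\]
Choose $j_0$ with $(1-\nu)^{j_0}\le1/J$, and put $\rho_j=\nu(1-\nu)^{j_0-j}$ for $0\le j\le j_0$. We take $\rho=\rho_0$, so that $J\rho\le\nu$.

\subsection{Separation of words}

\begin{lemma}\label{lem:separate}
For every word $w'$ we have $\mu_{Q_0}^+(w')\le N^{-C_1-2}$.
\end{lemma}

\begin{proof}
To $\gamma\in\mathcal G$ attach the triple
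\[
  \ell=\ell_\gamma(p_0),\qquad A=\frac ac\,\ell^{2\theta},\qquad t=\frac c{B\ell}.
\]
These three numbers and their reciprocals are $\Ot(1)$. Let $\tau=B^{-1/5}$. We have
\[
  c/B=t\ell,\qquad a/c=A\ell^{-2\theta},\qquad d/c=(t^{-1}-u_0)/v_0.
\]
So if $(\ell,A,t)$ lies in a given cube of side $\tau$, each of these ratios lies in an interval of length $\Ot(\tau)$. By (D), the cube contains the triples of at most $\Ot(\tau^3B^2)$ matrices.

Suppose that $\dist_{Q_0}(w,w')\le\zeta_+$. By Cauchy's estimates, the derivatives of $\kappa_w-\kappa_{w'}$ at $p_0$ of order at most $J$ are $O(\zeta_+r^{-J})$, which is $O(\Delta B^{-2})$. Differentiate the second coordinate of \eqref{eq:word} $j$ times in $u$. This produces the factor $(2\theta-1)(2\theta-2)\cdots(2\theta-j)$, which is nonzero because $\theta\ne1/2$. Hence the letters of $w$ satisfy
\[
  \sum_{i=1}^{2s}(-1)^iA_it_i^{j+1}=\beta_j+\Ot(B^{-2})\qquad(1\le j\le J),
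\]
with $\beta_j$ depending only on $w'$.

By the count in cubes, $\mu^+_{Q_0}(w')$ is at most $\Ot(1)$ times the Lebesgue measure of the set of real $(\ell_i,A_i,t_i)_{i\le2s}$, of the sizes above, that satisfy these equations with error $\Ot(\tau)$. Fix the $\ell_i$ and $A_i$, and majorize each condition by a Fej\'er kernel. The measure in the variables $t_i$ is then
\[
  \lessapprox\tau^J\int_{\mathbb R^J}\prod_{i=1}^{2s}\Big|\int_{|t|\le\eta^{-101}}e\Big(A_i\sum_{j=1}^Jy_jt^{j+1}\Big)dt\Big|\,dy.
\]
By (E), each factor is $\Ot((1+|y|)^{-1/(J+1)})$. The integral converges since $2s>J(J+1)$. Thus $\mu_{Q_0}^+(w')\lessapprox\tau^J\le N^{-C_1-3}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

Let $\mathcal Q_j$ be the partition of $Q_0$ into squares of side $r_j\asymp N^{-\rho_j}$, where each $r_j$ is a power of $2$ and $r_0=r$. Suppose that $Q'\in\mathcal Q_j$ lies in $Q\in\mathcal Q_{j-1}$. We claim that
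\begin{equation}\label{eq:threecircles}
  \mu_{Q'}^-(w)\le\mu_Q^+(w).
\end{equation}
We have $|\kappa_w-\kappa_{w'}|\le1$ on $\mathcal P$. Apply Hadamard's three circles theorem on the complex lines through the center of $Q'$, with radii $r_j$, $2r_{j-1}$ and $\eta^{103}$. It gives $\dist_Q\le(\dist_{Q'})^\beta$, where
\[
  \beta=\frac{\log(\eta^{103}/2r_{j-1})}{\log(\eta^{103}/r_j)}\ge1-2\nu
\]
for small $\delta$. Since $\zeta_-^{1-2\nu}\le\zeta_+$, the claim follows.

For $Q\in\mathcal Q_j$ with $j\ge1$, say that $w$ \emph{splits} on $Q$ if
\[
  \mu_Q^-(w)\le N^{-1/j_0}\mu_Q^+(w).
\]
Let $p\in Q_0$ lie in the squares $Q_0\supset Q_1\supset\dots\supset Q_{j_0}$. If $w$ splits on none of $Q_1,\dots,Q_{j_0}$, then \eqref{eq:threecircles} and Lemma~\ref{lem:separate} give
\[
  \mu^+_{Q_{j_0}}(w)\le N\mu^+_{Q_0}(w)\le N^{-C_1-1}.
\]
By \eqref{eq:cover}, such words have total mass at most $1/N$. They contribute $\Ot(1/N)$ to the sum at $p$.

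Let $\mathcal W_Q$ be the set of words that split on $Q$ and on no larger square containing $Q$. There are only $j_0$ levels, so it suffices to prove, for each $Q$, that
\begin{equation}\label{eq:onesquare}
  \frac1{|Q|}\int_Q\Big|\sum_{w\in\mathcal W_Q}\mu(w)\omega_wT_w\Phi\Big|\lessapprox N^{-\delta_2}.
\end{equation}
Choose $w_1\in\mathcal W_Q$ with $\mu_Q^+(w_1)$ maximal. Let $\mathcal C_1$ be the set of $w\in\mathcal W_Q$ with $\dist_Q(w,w_1)\le2\zeta_+$. Remove these words and repeat, obtaining a partition into classes $\mathcal C_i$ with centers $w_i$. The balls of radius $\zeta_+$ about the centers are disjoint, so
\begin{equation}\label{eq:greedy}
  \sum_i\mu_Q^+(w_i)\le1,\qquad \mu_Q^-(w)\le N^{-1/j_0}\mu_Q^+(w_i)\quad(w\in\mathcal C_i).
\end{equation}
For $w\in\mathcal C_i$, equation \eqref{eq:compare} gives $T_w\Phi=e(\phi_w)T_{w_i}\Phi+O(N^{-1/20})$ on $Q$, where $\phi_w=\sigma_w-\sigma_{w_i}+K[\kappa_{w_i},\kappa_w]$.

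Let $w,w'\in\mathcal C_i$ satisfy $\dist_Q(w,w')>\zeta_-$. All the maps involved have derivative $\mathrm{Id}+\Ot(\Delta)$. So by \eqref{eq:dphi}, on the polydisc of $Q$,
\[
  d(\phi_w-\phi_{w'})=-2K[\kappa_w-\kappa_{w'},dp]+\Ot(K\zeta_+\Delta).
\]
Since $\zeta_+\Delta\le\zeta_-N^{-96\nu}$, the gradient of $\phi_w-\phi_{w'}$ is $\gg K\zeta_-$ somewhere on that polydisc. This function is holomorphic and $O(N)$ on $\mathcal P$, and it is real at real points. On the polydisc of $Q$, it and its gradient are therefore approximated within $O(1/N)$ by its real Taylor polynomial of degree $D=\lceil5/\rho\rceil$. After $Q$ is rescaled to the unit square, this polynomial has a non-constant coefficient of size $\gg K\zeta_-N^{-\nu}=N^{3\nu}$. By (E), the mean of $e(\phi_w-\phi_{w'})$ over $Q$ is $O(N^{-2\nu/D})$.

We bound the pairs with $\dist_Q(w,w')\le\zeta_-$ by \eqref{eq:greedy}, and obtain
\[
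  \frac1{|Q|}\int_Q\Big|\sum_{w\in\mathcal C_i}\mu(w)\omega_we(\phi_w)\Big|^2
  \ll N^{-1/j_0}\mu(\mathcal C_i)\mu_Q^+(w_i)+N^{-2\nu/D}\mu(\mathcal C_i)^2.
\]
Take square roots and sum over $i$, using Cauchy--Schwarz, \eqref{eq:greedy} and $|T_{w_i}\Phi|\le U$. This proves \eqref{eq:onesquare} with $\delta_2=\min(1/(2j_0),\nu/D)$. \qed

\subsection{The exponent $\theta=1/2$}\label{sec:half}

Now let $\theta=1/2$, so that $\Phi=F_\varphi$, and take $\rho=\nu/2$. Equation \eqref{eq:kappa} becomes
\[
  \kappa_\gamma(p)=p+\tau_\gamma+\Ot(1/K),\qquad \tau_\gamma=\frac{\xi}{2\sqrt K}(-b,a).
\]
The pair $(p+\tau_\gamma,K[p,\tau_\gamma])$ satisfies \eqref{eq:contact}. By \eqref{eq:dphi} and \eqref{eq:compare},
\[
  T_\gamma\Phi(p)=e(\phi_\gamma(p))\,e(K[p,\tau_\gamma])\,\Phi(p+\tau_\gamma)+O(N^{-1/20})
\]
with $d\phi_\gamma\lessapprox1$. On each square $Q$ we replace $\phi_\gamma$ by its value at the center. By \eqref{eq:L2}, the errors so far change $\mathcal E^{1/2}$ by $\Ot(r)$.

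Fix $Q$ and the entry $a$. Each value of $b$ belongs to $\Ot(1)$ matrices of $\Gamma_B$. Fix $v$, and put $v'=v+\xi a/(2\sqrt K)$ and $X=Kv'^2$. The sum over the matrices with this entry $a$ has absolute value
\[
  \Big|\sum_nc_n(X)e\Big(\frac{nu}{v'}\Big)\sum_{|b|\le\eta^{-100}B}\omega_b\,e\Big(-\frac{\xi bn}{2\sqrt X}\Big)\Big|,
\]
where $\omega_b\lessapprox1$ does not depend on $u$ or $n$. By (C), the inner sum has mean square $\Ot(B)$ as $n$ runs over any interval of length $\sqrt X/\xi$. Since $X/L\ge\sqrt X$, Parseval's identity and \eqref{eq:cn} show that the square of the display has integral $\Ot(B)$ over a period in $u$. Its integral over $Q$ is thus $\Ot(rB)$.

Sum over the $\Ot(B)$ values of $a$ by Minkowski's inequality, divide by $|\Gamma_B|$, and add the contributions of the $O(r^{-2})$ squares. We obtain
\[
  \mathcal E\lessapprox r^2+(rB)^{-1}\ll N^{-\nu/2}.
\]
This completes the proof of Proposition~\ref{prop:main}. \qed

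\subsection{Proofs of the main theorems}

Propositions~\ref{prop:fold} and~\ref{prop:main} give
\[
  S\ll N^{1-\delta+\epsilon}+N^{1-\delta_1/2+C\delta},
\]
where $C$ and $\delta_1$ depend only on $\theta$. For $\delta$ sufficiently small, this is $O(N^{1-\delta/2})$. Summing over dyadic ranges proves Theorem~\ref{thm:curve}, and hence Theorem~\ref{thm:floor}, with $\delta_\theta=\delta/2$. \qed

\section{Sign changes}

We finish by proving Corollary~\ref{cor:signs}. Thorner~\cite{Tho} proved the Sato--Tate law for a fixed non-CM newform of even weight and trivial character, with error $O(\pi(x)\log\log x/\sqrt{\log x})$ uniformly in the interval. Fix $0<\epsilon<\delta_\theta/4$. Call a prime $p$ \emph{bad} if it divides either level or if $\min(|\lambda_f(p)|,|\lambda_g(p)|)<p^{-\epsilon}$. Thorner's theorem shows that there are $O(\pi(x)(\log x)^{-1/3})$ bad primes up to $x$.

Let $\mathcal N$ consist of the bad primes and the squares of all other primes. Its elements are pairwise coprime, and $\sum_{l\in\mathcal N}1/l<\infty$. If no element of $\mathcal N$ divides $n$, then $|\lambda_f(n)|\ge n^{-\epsilon}$ and $|\lambda_g(n)|\ge n^{-\epsilon}$.

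Put $m(n)=n+\lfloor\psi(n)\rfloor$. The function $\lfloor\psi(n)\rfloor$ takes the value $h$ on a block of consecutive integers whose length is asymptotic to a constant times $h^{1/\theta-1}$. Hence $(n,m(n))$ is equidistributed modulo every fixed integer. Also $m$ is injective, so at most $O(N\sum_{l\in\mathcal N,\,l>Y}1/l)$ integers $n\le N$ have $n$ or $m(n)$ divisible by an element of $\mathcal N$ exceeding $Y$. Letting $Y\to\infty$, we see that the $n$ for which no element of $\mathcal N$ divides $n$ or $m(n)$ have density $\prod_{l\in\mathcal N}(1-1/l)^2>0$. Therefore
\[
  \sum_{n\le N}|\lambda_f(n)\lambda_g(m(n))|\gg N^{1-2\epsilon}.
\]
By Theorem~\ref{thm:floor}, the positive terms and the negative terms each contribute $\gg N^{1-2\epsilon}$ to this sum. Every term is $O(N^\epsilon)$, so each sign occurs $\gg N^{1-3\epsilon}$ times. As $\epsilon$ is arbitrary, the corollary follows. \qed

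\end{document}
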